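\documentclass[11pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OPTD}{\mathit{OPT}^{\mathcal{D}}}
\newcommand{\WOPT}{\mathit{WOPT}}
\newcommand{\WOPTF}{\mathit{WOPT}^{\mathcal{F}}}
\newcommand{\ALG}{\mathit{ALG}}

\title{Short Proofs for Link Capacity under Shadowing and Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{link capacity} problem asks how many of a given collection of wireless
links can be served in one time slot. Halld\'orsson and Tonoyan proved a two-part
result about it: under stochastic shadowing, it has a constant-factor approximation
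for links of similar length, and Rayleigh fading changes its optimum by only a
constant factor. We give short, self-contained proofs of both parts.
For shadowing, sorting the links by power replaces the spectral analysis of power
control. For fading, a random threshold and Jensen's inequality suffice.
The latter proof also gives more: every link keeps a quarter of its success
probability when the fading is removed, so the ratio of the two weighted optima
lies between $1/e$ and $4$.
\end{abstract}

\section{Introduction}

Wireless links that share a channel interfere with each other, and a scheduler has
to decide \emph{which of them can be active together}. The answer depends on how
signals propagate. Most worst-case analysis takes received power to be a function
of distance, whereas real signals deviate from any such function. Obstacles cause
lasting deviations, known as \emph{shadowing}, and multipath effects cause rapid
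ones, known as \emph{temporal fading}. Both are usually modeled by random factors.

Halld\'orsson and Tonoyan~\cite{HT17} showed that constant-factor guarantees for
arbitrarily placed links survive both kinds of randomness. Our aim is to derive
this from first principles, by arguments short enough to show why it is true.

\mypara{Problems and setting}
A set of links is \emph{feasible} if, when all of them transmit, each receiver hears
its own signal more than $\beta$ times as strongly as all the others combined.
Link Capacity is the problem of finding a largest, or heaviest, feasible set.
Shadowing is drawn once and can be measured by the algorithm. Temporal fading is
drawn after the algorithm has made its choice.

\mypara{Our results}
We reprove both halves of the main result of~\cite{HT17}, Theorems~7 and~8 there,
with no added assumptions. The only tools taken for granted are the inequalities
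of Markov, Chebyshev and Jensen.

For shadowing (Theorem~\ref{T:shadow}), the difficulty is to bound an optimum that
may use power control. The original proof characterizes power control by the largest
eigenvalue of a gain matrix~\cite{Zander92}, bounds that eigenvalue by a matrix
inequality, and combines this with Chernoff bounds to estimate the optimum of
co-located links. It also relies on a partition theorem for weighted
digraphs~\cite{BH15}. We replace the partition theorem by a greedy step, and the
linear algebra by the observation that
\begin{quote}
\emph{power control does not protect a link from senders that use at least as much
power as it does.}
\end{quote}

For temporal fading (Theorem~\ref{T:fading}), the original proof starts from
two-sided estimates of success probabilities in~\cite{DHK15}. It perturbs an optimal
solution to show that links of small expected affectance carry much of the weight,
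and then sparsifies those links. We use neither the estimates nor optimality, and
treat all links alike. The idea is that
\begin{quote}
\emph{the exponential variables of the fading model can themselves be used to choose
a feasible set.}
\end{quote}
The resulting guarantee holds for each link separately, and lowers the constant
from about $41$, as stated in~\cite{HT17}, to $4$.

\mypara{Related Work}
The physical model goes back to Gupta and Kumar~\cite{GK00}. Without randomness,
Link Capacity has constant-factor approximations both for uniform
power~\cite{GHW14} and with power control~\cite{Kes11}.

Activating the links with the strongest signals was analyzed for networks with
i.i.d.\ gains and no geometry by Ebrahimi, Maddah-Ali and Khandani~\cite{EMK07}, who
also gave a probabilistic upper bound for on-off power, and by Shariatpanahi et
al.~\cite{SKAS13}. For arbitrary positions, the closest work is~\cite{HT17}. From it
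we keep the selection rule, the grid of clusters, the summation of outgoing
affectance, and the plan of a union bound over sets of weak links. Coloring a grid
is a standard device in the area~\cite{GOW07}, and our greedy step is the classical
heuristic for maximum cut~\cite{SG76}.

Dams, Hoefer and Kesselheim~\cite{DHK15} proved the easy direction of
Theorem~\ref{T:fading}, and obtained the other direction up to a factor
$O(\log^* n)$ by simulating one fading slot with several non-fading slots at
scaled-down transmission probabilities. Our construction can be viewed as using a
single, randomly chosen scale. Writing the Rayleigh success probability as a Laplace
transform of the interference is standard; see, e.g.,~\cite{LH05}. The
constant-factor theorem of~\cite{HT17} was later applied in~\cite{HT18}. We know of
no other proof of either half.

\section{Models and Formulations}

\subsection{Communication Model}

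Let $L=\{1,\dots,n\}$ be the set of links. At unit transmission power, link $i$ has
\emph{signal} $\calS_i$ and receives \emph{interference} $\calI_{ji}\ge0$ from link
$j$. A threshold $\beta\ge1$ is fixed and, as in~\cite{HT17}, there is no noise term.
If a set $S$ transmits with powers $P_j>0$, then $i\in S$ \emph{succeeds} when
\begin{equation}\label{E:sir}
P_i\calS_i>\beta\sum_{j\in S\setminus i}P_j\calI_{ji}.
\end{equation}
The set is \emph{feasible} if all its links succeed. Subsets of feasible sets are
feasible. All powers equal $1$, except where \emph{power control} is mentioned.

For $\calS_i>0$, the \emph{affectance} of $j$ on $i$ is $a_j(i)=\calI_{ji}/\calS_i$.
Put $a_S(i)=\sum_{j\in S\setminus i}a_j(i)$ and $a(S)=\sum_{i\in S}a_S(i)$.
At unit power, (\ref{E:sir}) reads $\beta a_S(i)<1$.

\subsection{Shadowing}

Here link $i$ has a sender $s_i$ and a receiver $r_i$ in the Euclidean plane, and its
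length is $l_i=d(s_i,r_i)$. The ratio of the largest length to the smallest is
$\Delta$, and $L$ is \emph{equilength} if $\Delta<2$. For a fixed $\alpha>2$,
\[
\calS_i=\frac{X_i}{l_i^\alpha},\qquad \calI_{ji}=\frac{X_{ji}}{d(s_j,r_i)^\alpha},
\]
where the factors $X_i,X_{ji}$ are independent, non-negative and of mean $1$.
Their laws are given by the shadowing distribution $\cD$.

The distribution is \emph{$p$-smooth} if, for some constant $c>0$, each factor exceeds
$c$ with probability at least $p$. Its upper tail is described in~\cite{HT17} by the
sequence $g_k=\max\{1,g_k'\}$, where $g_k'$ is the largest $g$ with
$g/k\le\Pr[X_i>g]\le2g/k$. All we use about this sequence is that $g_k\ge1$ and
\begin{equation}\label{E:tail}
\Pr[X_i>g_k]\ge g_k/k\qquad\text{whenever }g_k>1.
\end{equation}
We write $\OPTD(L)$ for the largest size of a subset of $L$ that is feasible with
power control, where the powers may depend on all the factors. Upper bounds on it
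apply to the uniform-power optimum as well. Implied constants depend only on
$\alpha$, $\beta$ and $\cD$.

\subsection{Temporal Fading}

Here the values $\calS_i>0$ and $\calI_{ji}\ge0$ are arbitrary, and the links have
weights $w_i>0$. Let $\WOPT(L)$ be the largest weight of a feasible set.
\emph{Rayleigh fading} multiplies each signal and each interference by an exponential
variable of mean $1$, the variables at any one receiver being independent.

Let $Q_S(i)$ be the probability that $i\in S$ succeeds under fading when $S$
transmits. The fading optimum is
\[
\WOPTF(L)=\max_{\bar p\in[0,1]^n}\Ex\Big[\sum_{i\in S}w_iQ_S(i)\Big],
\]
where $S$ contains each link $i$ independently with probability $p_i$.

\subsection{Technical Preliminaries}

The shadowing algorithm needs to turn a set of small average affectance into a
feasible one.

\begin{lemma}\label{L:greedy}
Given a set $S$ of links with positive signals and an integer $t\ge1$, a feasible
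subset of size at least $|S|/t-\beta a(S)/t^2$ can be found in deterministic
polynomial time.
\end{lemma}
\begin{proof}
Distribute the links into $t$ bins, putting each link $i$ in turn into a bin $B$
that minimizes $\sum_{j\in B}(a_i(j)+a_j(i))$. A minimum is at most an average, so the
total affectance within bins is at most $a(S)/t$. Hence at most $\beta a(S)/t$ links
receive affectance $1/\beta$ or more from their own bin. Delete them and return the
largest bin.
\end{proof}

\section{Approximating Capacity under Shadowing}

In this section $\cD$ is $p$-smooth for a constant $p>0$, and $g_k=\Omega(\log k)$.
Until Sec.~\ref{S:general}, $L$ is equilength, and we rescale so that $1\le l_i<2$ for
all $i$. Tile the plane by half-open squares of side $1/2$, indexed in the natural way
by $z\in\mathbb{Z}^2$. The \emph{cluster} $L_z$ consists of the links whose senders
lie in square $z$. By the triangle inequality,
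\begin{equation}\label{E:near}
1/4\le d(s_j,r_i)\le3\qquad\text{for }i,j\in L_z.
\end{equation}

\subsection{Clusters}

Let $h_z$ be the largest integer $h\ge0$ such that at least $h$ links of $L_z$ have
signal above $2\beta h$, and let $S_z$ consist of the $h_z$ links of $L_z$ with the
strongest signals. This choice depends on the signals only, and
\begin{equation}\label{E:select}
\calS_i>2\beta h_z\ \text{ for }i\in S_z,\qquad
\calS_i\le2\beta(h_z+1)\ \text{ for }i\in L_z\setminus S_z.
\end{equation}
We show that no choice of links and powers does much better than $h_z$.

\begin{lemma}\label{L:cluster}
Every cluster satisfies $\Ex[\OPTD(L_z)]=O(\Ex[h_z])$.
\end{lemma}
\begin{proof}
Write $h=h_z$ and $k=|L_z|\ge1$, and condition on the signals. By smoothness
and~(\ref{E:near}), distinct links $i,j\in L_z$ satisfy
\[
\Ex[e^{-\calI_{ji}}]\le1-p+pe^{-c/3^\alpha}=:e^{-\gamma},
\]
where $\gamma>0$ is a constant. Let $m=\lceil(2(h+1)+3\ln k)/\gamma\rceil$.

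Suppose that $h+2m$ links of $L_z$ are feasible with some powers. Take $2m$ of them
outside $S_z$, and sort these by power into a lower half $A$ and an upper half $B$.
For $i\in A$ and $j\in B$ we have $P_j\ge P_i$, so (\ref{E:sir})
and~(\ref{E:select}) give $\sum_{j\in B}\calI_{ji}<\calS_i/\beta\le2(h+1)$. Thus
\begin{equation}\label{E:block}
\sum_{i\in A}\sum_{j\in B}\calI_{ji}<2(h+1)m,
\end{equation}
a condition in which the powers no longer appear.

For fixed disjoint $m$-sets $A$ and $B$, the left side $Y$ of~(\ref{E:block}) has
$m^2$ independent terms. By Markov's inequality for $e^{-Y}$, the probability
of~(\ref{E:block}) is at most $e^{2(h+1)m-\gamma m^2}\le k^{-3m}$. There are at most
$k^{2m}$ pairs $(A,B)$, so $\OPTD(L_z)\ge h+2m$ has probability at most $1/k$. As
$\OPTD(L_z)\le k$, its conditional expectation is at most $h+2m+1$. Averaging over the
signals,
\[
\Ex[\OPTD(L_z)]=O(\Ex[h]+\log(2k))=O(\Ex[h]+g_k).
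\]

It remains to check that $\Ex[h]=\Omega(g_k)$. Put $\lambda=2^{\alpha+1}\beta>8$, so
that $X_i>\lambda r$ implies $\calS_i>2\beta r$ for $r\ge1$. Suppose first that
$g_k\ge\lambda$. By~(\ref{E:tail}), the number of links in $L_z$ with $X_i>g_k$ has
mean $\mu\ge g_k>8$, and its variance is at most $\mu$. By Chebyshev's inequality it is
at least $g_k/2$ with probability at least $1/2$, and then
$h\ge\lfloor g_k/\lambda\rfloor\ge g_k/(2\lambda)$. If instead $g_k<\lambda$, fix a
constant $k_0$ with $g_{k_0}\ge\lambda$. Any one link $i\in L_z$ then gives
$\Ex[h]\ge\Pr[X_i>\lambda]\ge\lambda/k_0>g_k/k_0$.
\end{proof}

\subsection{Equilength Sets}

Color the squares with $49$ colors according to $z\bmod7$. Writing $|u|$ for the
maximum norm, let
\[
K=\sum_{u\in\mathbb{Z}^2}\Big(\frac{4}{1+|u|}\Big)^{\alpha}.
\]
This is finite, since $\alpha>2$ and there are $8r$ points of norm $r\ge1$.

\paragraph{Algorithm.}
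For each color, let $S$ be the union of the sets $S_z$ of that color, and apply
Lemma~\ref{L:greedy} to $S$ with $t=\lceil K\rceil$. The output $\ALG$ is the largest
of the $49$ resulting sets. The algorithm is deterministic, uses uniform power, and
needs no knowledge of $\cD$.

\begin{theorem}[{\cite[Theorem 7]{HT17}}]\label{T:shadow}
Suppose that $\cD$ is $p$-smooth for a constant $p>0$ and that $g_k=\Omega(\log k)$.
Then every equilength set $L$ in the plane satisfies
$\Ex[|\ALG|]=\Theta(\Ex[\OPTD(L)])$.
\end{theorem}
\begin{proof}
Fix a color and its set $S$, and condition on the signals. Let $j\in S_z$ and
$i\in S_{z+7u}$. If $u\ne0$, then $d(s_j,r_i)\ge(7|u|-1)/2-2\ge|u|$. Together
with~(\ref{E:near}), this gives $d(s_j,r_i)\ge(1+|u|)/4$ for every $u$.
By~(\ref{E:select}), the reciprocals of the signals in any one set $S_{z+7u}$ sum to at
most $1/(2\beta)$. Hence $\sum_{i\in S\setminus j}\Ex[a_j(i)]\le K/(2\beta)$, and
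summing over $j\in S$,
\begin{equation}\label{E:total}
\Ex[\beta a(S)]\le K|S|/2.
\end{equation}
So Lemma~\ref{L:greedy} returns at least $|S|/t-K|S|/(2t^2)\ge|S|/(2t)$ links in
expectation. Averaging over the colors and the signals, and using
Lemma~\ref{L:cluster},
\[
\Ex[|\ALG|]\ge\frac1{98t}\sum_z\Ex[h_z]
=\Omega\Big(\sum_z\Ex[\OPTD(L_z)]\Big)=\Omega(\Ex[\OPTD(L)]).
\]
The reverse inequality holds because $\ALG$ is feasible.
\end{proof}

\paragraph{Remark.}
The algorithm of~\cite{HT17} has a different last step. It discards the links of $S$
whose affectance reaches a large constant, splits the rest into $O(1)$ feasible sets,
and keeps the largest. The proof covers this version too: if the constant is at least
$K/\beta$, then by~(\ref{E:total}) at most half of $S$ is discarded in expectation.

\subsection{General Sets}\label{S:general}

For arbitrary lengths, group the links into $\lfloor\log_2\Delta\rfloor+1$ equilength
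classes, run the algorithm on each, and let $\ALG$ be the best output. The optimum is
at most the sum of the optima of the classes, so Theorem~\ref{T:shadow} gives an
$O(1+\log\Delta)$-approximation of the expected optimum.

\section{Comparing Fading and Non-Fading Capacity}

We now let signals and interferences be arbitrary. Feasibility and affectance always
refer to the values without fading.

\begin{theorem}[{cf.\ \cite[Theorem 8]{HT17}}]\label{T:fading}
Every set $S\subseteq L$ has a random feasible subset $F$ such that
$\Pr[i\in F]\ge Q_S(i)/4$ for all $i\in S$. Moreover, for any weights,
\[
\frac1e\,\WOPT(L)\le\WOPTF(L)\le4\,\WOPT(L).
\]
\end{theorem}
\begin{proof}
Let $T,E_1,\dots,E_n$ be independent exponential variables of mean $1$, and for
$U\subseteq L$ put $Z_U(i)=\beta\sum_{j\in U\setminus i}a_j(i)E_j$. By the definition
of Rayleigh fading,
\begin{equation}\label{E:laplace}
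Q_S(i)=\Pr[Z_S(i)<T]=\Ex[e^{-Z_S(i)}].
\end{equation}

Choose $H\subseteq S$ by tossing an independent fair coin for each link, and set
\[
R=\{j\in H:E_j>T\},\qquad F=\{i\in R:\beta a_R(i)<1\}.
\]
The set $F$ is feasible. Since $E_j>T$ on $R$, we have $\beta a_R(i)\le Z_H(i)/T$.
Therefore $i\in F$ whenever $i\in H$ and $Z_H(i)<T<E_i$. The coin of $i$ and the
variables $Z_H(i)$, $T$, $E_i$ are mutually independent, and
$\Pr[x<T<E_i]=\int_x^\infty e^{-2y}\,dy=\frac12e^{-2x}$ for $x\ge0$. Hence
\[
\Pr[i\in F]\ \ge\ \tfrac14\,\Ex[e^{-2Z_H(i)}]\ \ge\ \tfrac14\,\Ex[e^{-Z_S(i)}]
\ =\ \tfrac14\,Q_S(i).
\]
The second step is Jensen's inequality over the coins: for fixed $E_1,\dots,E_n$, the
mean of $2Z_H(i)$ is $Z_S(i)$.

It follows that
$\sum_{i\in S}w_iQ_S(i)\le4\,\Ex[\sum_{i\in F}w_i]\le4\,\WOPT(L)$ for every $S$, and
averaging over $S$ gives the upper bound. For the lower bound, let a heaviest feasible
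set $S$ transmit. By~(\ref{E:laplace}) and Jensen's inequality, each $i\in S$ has
$Q_S(i)\ge e^{-\beta a_S(i)}\ge1/e$.
\end{proof}

The two theorems together give the guarantee for the combined model.

\begin{corollary}
Let Rayleigh fading act on top of shadowing, with $\cD$ as in
Theorem~\ref{T:shadow}. The expected number of successes when $\ALG$ transmits is
within a factor $O(1+\log\Delta)$ of the expected fading optimum with unit weights.
\end{corollary}
\begin{proof}
Fix the shadowing factors, and discard any links of zero signal, which never succeed.
By Theorem~\ref{T:fading} and its proof, the feasible set $\ALG$ has at least
$|\ALG|/e$ expected successes, while the fading optimum is at most $4\,\OPTD(L)$.
Take expectations and apply Sec.~\ref{S:general}.
\end{proof}

\section{Conclusions}

We have derived the constant-factor results for shadowing and for Rayleigh fading from
two elementary observations, one about the ordering of powers and one about
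exponential variables. The dependence on $\Delta$ under shadowing is the same as
in~\cite{HT17}, and our arguments do not remove it.

The best constant in the upper bound of Theorem~\ref{T:fading} lies between $2$ and
$4$. Indeed, if $\beta a_j(i)$ equals $1$ for $j<i$ and $0$ for $j>i$, then no two links
are feasible together, while $\sum_iQ_L(i)=2-2^{1-n}$. It would be interesting to
determine it.

\end{document}
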